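# Ergodic cocycle perturbations of group actions on infinite factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An outer action of an arbitrary countable group on a factor of type $\mathrm{II}_\infty$ or $\mathrm{III}$ has an ergodic cocycle perturbation if and only if its Connes–Takesaki module is conservative. In type $\mathrm{III}_\lambda$, $0<\lambda\le1$, this holds for every outer action of every countably infinite group. For infinite amenable groups and type $\mathrm{III}_1$ factors, the perturbation can also be chosen to preserve a faithful normal state, and we determine when it can be chosen weakly mixing.

## 1. Introduction

Throughout, $M$ is a factor with separable predual and $\alpha$ is an action of a countable group $\Gamma$ on $M$. A *cocycle* is a map $v:\Gamma\to\mathcal U(M)$ with $v_{gh}=v_g\alpha_g(v_h)$. It is *ergodic* if the perturbed action $\alpha^v_g=\operatorname{Ad}v_g\circ\alpha_g$ fixes only the scalars. The cocycles form a Polish space $Z^1(\alpha)$ under pointwise strong convergence. An action is *state preserving* if it preserves some faithful normal state.

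Let $C$ be the continuous core of $M$, with trace $\tau$, dual flow $\theta$ and center $\mathcal Z$. Let $\tilde\alpha$ be the canonical extension of $\alpha$ to $C$. The *Connes–Takesaki module* is $\operatorname{mod}\alpha=\tilde\alpha|_{\mathcal Z}$. Let $\Lambda$ be the group of those $k\in\Gamma$ for which $\alpha_k$ has the form $\operatorname{Ad}u\circ\sigma^\varphi_t$.

### Previous results

Marrakchi and Vaes [MV, Theorem B] proved that, for outer actions of infinite amenable groups on $\mathrm{II}_1$ factors, the ergodic cocycles form a dense $G_\delta$. They showed that existence can fail for property (T) groups [MV, Proposition 3.5], and asked about type III factors [MV, Open problem 4.6]. Houdayer and Marrakchi [HM, Theorem 4.7, Corollary 5.7] obtained versions for trace preserving actions of locally compact groups.

The strongest type III results I know of are due to Isono [I]. On type $\mathrm{III}_1$ factors with trivial bicentralizer, a condition that is automatic by [HM], he obtains:

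- a state preserving ergodic perturbation of every *state preserving* outer action of $\mathbb Z$;
- a state preserving weakly mixing perturbation of every *state preserving* outer action of an infinite amenable group with $\Lambda=\{e\}$.

He removes the state preserving hypothesis for $\mathbb Z$-actions on the amenable $\mathrm{III}_1$ factor. In type $\mathrm{III}_\lambda$ he treats amenable groups that preserve a periodic state and have $\Lambda=\{e\}$. He also notes that trace scaling $\mathbb Z$-actions have no ergodic cocycle.

### New results

Call $\operatorname{mod}\alpha$ *conservative* if $\{g: z\,\tilde\alpha_g(z)\ne0\}$ is infinite for every nonzero projection $z\in\mathcal Z$.

**Theorem A.** *Let $M$ be of type $\mathrm{II}_\infty$ or $\mathrm{III}$, and let $\Gamma$ be any countable group. Assume that $\alpha$ is outer or, more generally, that $M\rtimes_\alpha\Gamma$ is a factor. Then $\alpha$ has an ergodic cocycle if and only if $\operatorname{mod}\alpha$ is conservative. If this holds and $\Gamma$ is amenable, the ergodic cocycles form a dense $G_\delta$ in $Z^1(\alpha)$.*

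**Corollary B.**

1. *Every outer action of a countably infinite group on a type $\mathrm{III}_\lambda$ factor, $0<\lambda\le 1$, has an ergodic cocycle.*
2. *An outer action on a $\mathrm{II}_\infty$ factor, with $\operatorname{Tr}\circ\alpha_g=m(g)\operatorname{Tr}$, has an ergodic cocycle if and only if $\ker m$ is infinite or $m(\Gamma)$ is dense in $\mathbb R_{>0}$.*
3. *An automorphism $\vartheta$ of a type $\mathrm{II}_\infty$ or $\mathrm{III}$ factor has an ergodic inner perturbation if and only if it has infinite order in $\operatorname{Out}(M)$ and conservative module. In that case $\operatorname{Ad}u\circ\vartheta$ is ergodic for generic $u\in\mathcal U(M)$.*

By (2), the property (T) obstruction of [MV] disappears after tensoring with the trivial action on $B(\ell^2)$.

Now let $M$ be of type $\mathrm{III}_1$ and let $\alpha$ be outer. Modular automorphisms are central in $\operatorname{Out}(M)$, so $\Lambda$ is central in $\Gamma$. For $k\in\Lambda$ write $\alpha_k=\operatorname{Ad}u\circ\sigma^\varphi_{t(k)}$. This defines an injective homomorphism $t:\Lambda\to\mathbb R$. The unitary $c_k=u\varphi^{it(k)}$ implements $\tilde\alpha_k$ on the factor $C$. Hence
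$$\tilde\alpha_g(c_k)=\chi_k(g)\,c_k\qquad(g\in\Gamma)$$
for a homomorphism $\chi:\Lambda\to\operatorname{Hom}(\Gamma,\mathbb T)$. This is part of the usual characteristic invariant.

**Theorem C.** *Let $M$ be of type $\mathrm{III}_1$ and let $\Gamma$ be countably infinite and amenable.*

1. *Every action of $\Gamma$ on $M$ has a state preserving cocycle perturbation.*
2. *Every outer action has a state preserving ergodic cocycle perturbation.*
3. *An outer action has a state preserving weakly mixing cocycle perturbation if and only if $\chi$ is trivial.*

So the full conclusion of Isono's main theorem holds for all infinite amenable groups, with no invariant state assumed and no condition on $\Lambda$.

The obstruction in (3) occurs already for $\mathbb Z$. Let $s$ be an automorphism of the hyperfinite $\mathrm{II}_1$ factor $R$ with $s^2=\operatorname{Ad}u$ and $s(u)=-u$ [Co]. Then $\sigma_1^\varphi\otimes s$ generates an outer action on $M\bar\otimes R$ with $\chi_2(1)=-1$.

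Theorem A, Corollary B and Theorem C(1) use no bicentralizer theory. Theorem C(2) and (3) use the recent solution of Connes' bicentralizer problem in the preprint [HM], which has an independent proof in [Z].

The use of Baire category, and the idea of separating pieces of a state by a small perturbation, come from [MV]. Section 3 is modelled on Glimm's theorem on the density of pure states. Section 5 is a tower construction in the tradition of Connes and Ocneanu. Section 6.2 adapts an argument of [I].

## 2. Conventions and quoted results

Put $P=M\rtimes_\alpha\Gamma$, with canonical unitaries $\lambda_g$ and expectation $E:P\to M$. Cocycles correspond to homomorphisms $V:\Gamma\to\mathcal U(P)$ with $V_g\in M\lambda_g$, through $V_g=v_g\lambda_g$. A cocycle perturbation changes neither $P$ nor the module.

We write $a\varphi b=\varphi(b\,\cdot\,a)$ and identify $\varphi\in M_*$ with $\varphi\circ E\in P_*$. Thus $g\varphi:=\varphi\circ\alpha_g^{-1}=\lambda_g\varphi\lambda_g^*$. We use Haagerup's spaces $L^2(P)$ and $L^1(P)=P_*$. The action $\tilde\alpha$ preserves $\tau$ and commutes with $\theta$, and $\tau\circ\theta_s=e^{-s}\tau$.

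**(F1)** [HS, Main Theorem] For $\varphi\in M_*^+$, let $h_\varphi$ be the density of its dual weight with respect to $\tau$, and put $\hat\varphi(z)=\tau(z\,1_{(1,\infty)}(h_\varphi))$ for $z\in\mathcal Z$. Then
$$\inf_{u\in\mathcal U(M)}\|u\varphi u^*-\psi\|=\|\hat\varphi-\hat\psi\|.$$
If $M$ is of type $\mathrm{II}_\infty$ or $\mathrm{III}$, every $\kappa\in\mathcal Z_*^+$ with $\kappa\circ\theta_s\ge e^{-s}\kappa$ for all $s\geq0$ is of the form $\hat\varphi$. In type $\mathrm{III}_1$ the first assertion is the Connes–Størmer transitivity theorem.

By its definition, $\varphi\mapsto\hat\varphi$ preserves total mass, is $\Gamma$-equivariant, is additive on functionals with orthogonal supports, and is unchanged under conjugation by an isometry.

**(F2)** [CT; T, Chapter XII] One has $M'\cap C=\mathcal Z$. If a von Neumann algebra $C_0$ has a faithful normal semifinite trace $\tau_0$ and a flow $\theta$ with $\tau_0\circ\theta_s=e^{-s}\tau_0$, then $C_0$ is isomorphic to the core of $C_0^\theta$.

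**(F3)** [MV, Lemma 2.6, Theorem A, Lemma 2.1] The faithful normal states form a $G_\delta$ among the normal states. Every $\mathrm{III}_1$ factor has an *ergodic state*, that is, a faithful normal state $\varphi$ with $M_\varphi=\mathbb C$. Its modular flow is weakly mixing, and hence so is $\sigma_T^\varphi$ for every $T\ne0$.

Results on bicentralizers are quoted in Section 6.

## 3. Pure states that are normal on $M$

In this section $M$ is of type $\mathrm{II}_\infty$ or $\mathrm{III}$, $P$ is a factor, and $\operatorname{mod}\alpha$ is conservative.

Let $A\subset P$ be the C\*-algebra generated by $M$ and the $\lambda_g$. Let $\mathcal S$ be the cone of positive functionals on $A$ that are normal on $M$. We shall find pure states in $\mathcal S$; in Section 4 these give ergodic cocycles.

By Cauchy–Schwarz, the *coefficients* $\Phi_g=\Phi(\lambda_g\,\cdot\,)|_M$ of $\Phi\in\mathcal S$ are normal. They identify $\mathcal S$ with a closed convex cone in $M_*^\Gamma$, which carries the product of the norm topologies. With this topology $\mathcal S$ is Polish, and $\Phi\mapsto\Phi(a)$ is continuous for each $a\in A$. The GNS representation $\pi_\Phi$ is normal on $M$ and acts on a separable Hilbert space.

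Let $q\in A^{**}$ be the central projection with $qA^{**}=P$. By restriction to $A$ we identify $P_*^+$ with $\{\Phi\in\mathcal S:\Phi=q\Phi\}$. Put
$$\mathcal S_{\rm sing}=\{\Phi\in\mathcal S:q\Phi=0\}.$$

**Lemma 3.1.** *If $\pi$ is a faithful representation of $A$ that is normal on $M$, then finite sums of positive vector functionals of $\pi$ are dense in $\mathcal S$. In particular $P_*^+$ is dense.*

*Proof.* Otherwise the Hahn–Banach theorem in $M_*^\Gamma$ gives $\Phi\in\mathcal S$ and a self-adjoint finite sum $a=\sum\lambda_gx_g$ with $\pi(a)\ge0$ and $\Phi(a)<0$. Faithfulness gives $a\geq 0$, a contradiction. ∎

Our first goal is to show that $\mathcal S_{\rm sing}$ is dense as well. Conservativity enters only through the next lemma.

**Lemma 3.2.** *There is a normal state $\varphi$ on $M$ with the following property. For every finite $F\subset\Gamma$ there is a contraction $x\in\operatorname{span}\{M\lambda_g:g\notin F\}$ with $\|\varphi^{1/2}x\varphi^{1/2}\|_1\ge1/4$.*

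*Proof.* For $\kappa\in\mathcal Z_*^+$ put $R\kappa=\int_0^\infty e^{-t}\kappa\circ\theta_{-t}\,dt$. The map $R$ is additive, equivariant and mass preserving, and $(R\kappa)\circ\theta_s\ge e^{-s}R\kappa$ for $s\ge0$. By (F1), choose $\rho[\kappa]\in M_*^+$ with $\widehat{\rho[\kappa]}=R\kappa$. Fix a normal state $\nu$ on $\mathcal Z$ and put $\varphi=\rho[\nu]$.

Enumerate $\Gamma\setminus F=\{g_1,g_2,\dots\}$. In the lattice $\mathcal Z_*^+$, put $a_0=b_0=\nu$ and
$$\nu_j=a_{j-1}\wedge g_j^{-1}b_{j-1},\qquad a_j=a_{j-1}-\nu_j,\qquad b_j=b_{j-1}-g_j\nu_j .$$
The decreasing limits $a$ and $b$ satisfy $a\wedge g^{-1}b=0$ for all $g\notin F$. So the support of $a\wedge b$ meets only finitely many of its translates, and conservativity gives $a\wedge b=0$. Thus $a+b\le\nu$. Since $a(1)=b(1)$, we get $\sum_j\nu_j(1)\ge1/2$. Fix $n$ with $\sum_{j\le n}\nu_j(1)\ge1/3$.

Take isometries $s_0,\dots,s_n\in M$ with orthogonal ranges, and put
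$$\psi=s_0\rho[a_n]s_0^*+\sum_{j=1}^ns_j\rho[\nu_j]s_j^*,\qquad \psi'=s_0\rho[b_n]s_0^*+\sum_{j=1}^ns_j(g_j\rho[\nu_j])s_j^*.$$
Then $\hat\psi=\hat\psi'=R\nu=\hat\varphi$. The partial isometry $w=\sum_{j=1}^ns_j\lambda_{g_j}s_j^*$ satisfies $\psi'^{1/2}w=w\psi^{1/2}$. Therefore
$$\|\psi'^{1/2}w\psi^{1/2}\|_1=\|w\psi\|_1\ge\psi(w^*w)\ge1/3 .$$
By (F1) there are $u,u'\in\mathcal U(M)$ such that $u\psi u^*$ and $u'\psi'u'^*$ are as close to $\varphi$ as we wish. The square root $L^1(P)_+\to L^2(P)$ is continuous, so we can take $x=u'wu^*$. ∎

**Lemma 3.3.** *For every nonzero $\Phi\in P_*^+$, some sequence in $P_*^+$ converges to $\Phi$ in $\mathcal S$ but not in norm.*

*Proof.* Apply Lemma 3.2 to finite sets $F_n\uparrow\Gamma$ to obtain contractions $x_n$. We claim that for $\xi,\eta\in L^2(P)$, every coefficient of $\xi x_n\eta\in P_*$ tends to $0$ in norm.

Replacing $\eta$ by $\eta\lambda_g$, it suffices to treat the restriction to $M$, which is $y\mapsto\langle x_n\eta y,\xi^*\rangle$. By linearity and density we may assume that $\xi^*\in L^2(M)\lambda_g$ and $\eta\in L^2(M)\lambda_h$. The restriction then vanishes as soon as $gh^{-1}\in F_n$. This proves the claim.

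Since $P$ is a factor, $P\Phi^{1/2}P$ spans a dense subspace of $L^2(P)$. If $\|\Phi^{1/2}bx_nb'\Phi^{1/2}\|_1$ tended to $0$ for all contractions $b,b'\in P$, then so would $\|\varphi^{1/2}x_n\varphi^{1/2}\|_1$. So this fails for some $b,b'$.

Taking real or imaginary parts of $bx_nb'$, we obtain self-adjoint contractions $y_n$ such that $\Phi^{1/2}y_n\Phi^{1/2}$ tends to $0$ coefficientwise but not in norm. The sequence $\Phi^{1/2}(1+y_n)\Phi^{1/2}$ is as required. ∎

**Proposition 3.4.** *$\mathcal S_{\rm sing}$ is dense in $\mathcal S$.*

*Proof.* Let $I$ be the kernel of $\bigoplus_{\Phi\in\mathcal S_{\rm sing}}\pi_\Phi$. By Lemma 3.1 it suffices to show that $I=0$.

Suppose $I\neq 0$. Then $I$ is $\sigma$-weakly dense in the factor $P$. For $\Phi\in\mathcal S$, the functional $(1-q)\Phi$ lies in $\mathcal S_{\rm sing}$, so it vanishes on $I$. Kaplansky's density theorem then gives $\|\Phi|_I\|=\Phi(q)$. Hence
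$$P_*^+=\bigcap_n\{\Phi\in\mathcal S:\|\Phi|_I\|>\Phi(1)-1/n\}$$
is a $G_\delta$ in $\mathcal S$. So $Y=P_*^+\setminus\{0\}$ is Polish in the topology of $\mathcal S$.

As $P_*$ is separable, $Y$ is covered by countably many closed norm balls of radius $1/n$. These are closed in $Y$, because the norm can be computed on $A$. By Baire's theorem the union $O_n$ of their interiors in $Y$ is dense, and there is a point $\Phi\in\bigcap_nO_n$. Every sequence converging to $\Phi$ in $Y$ converges in norm. This contradicts Lemma 3.3. ∎

Write $s(\Psi)$ for the support of $\Psi\in P_*^+$.

**Lemma 3.5.** *Let $\Phi$ be a normal state on $P$, let $a=a^*\in P$ satisfy $\Phi(a)=0$, and let $\varepsilon>0$. Then $\Phi$ lies in the norm closed convex cone generated by $\{\Psi\in P_*^+:\|s(\Psi)as(\Psi)\|\le\varepsilon\}$.*

*Proof.* Otherwise there is $b=b^*\in P$ with $\Phi(b)=-1$ and $\Psi(b)\ge0$ for all such $\Psi$. Put $c=a+i(b+1)$, so that $\Phi(c)=0$. Let $\delta=\frac15\min(\varepsilon,\frac12)$.

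The $\sigma$-finite factor $P$ has a smallest nonzero norm closed ideal. Hence, as a C\*-algebra, it has a faithful irreducible representation. The state $\Phi$ is a weak\* limit of convex combinations of vector states of this representation. The numerical range of an operator is convex, so there is a pure state $\rho$ of $P$ with $|\rho(c)|<\delta$.

Pure states can be excised [AAP, Proposition 2.2]: there is $h\in P_+$ of norm one with $\|h(c-\rho(c))h\|<\delta$. The nonzero projection $p=1_{[1/2,1]}(h)$ then satisfies $\|pcp\|\le5\delta$. So $\|pap\|\le\varepsilon$ and $pbp\le-p/2$. Any normal state supported under $p$ gives a contradiction. ∎

**Proposition 3.6.** *The pure states are comeager in $\mathcal S_1=\{\Phi\in\mathcal S:\Phi(1)=1\}$.*

*Proof.* For $a=a^*\in A$ and $\Phi\in\mathcal S$ put
$$f_a(\Phi)=\max\{\Psi(a):\Psi=\Psi^*\in A^*,\ -\Phi\le\Psi\le\Phi\}\ \ge 0.$$
Every such $\Psi$ has norm at most $\Phi(1)$. We have the following properties.

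- (a) $f_a$ is positively homogeneous and upper semicontinuous. For the latter, take weak\* cluster points of maximizers.
- (b) $|f_a(\Phi)-f_b(\Phi)|\le\|a-b\|\Phi(1)$.
- (c) $f_a(\Phi)\le\|s(\Phi)as(\Phi)\|\,\Phi(1)$ for $\Phi\in P_*^+$.
- (d) $f_a(\Phi+\Phi')\le f_a(\Phi)+f_a(\Phi')$ for $\Phi\in P_*^+$ and $\Phi'\in\mathcal S_{\rm sing}$. To see this, split a maximizer as $q\Psi+(1-q)\Psi$.

Consider the lower semicontinuous envelope $\underline f_a(\Phi)=\sup_{O}\inf_Of_a$, where $O$ runs over the open neighbourhoods of $\Phi$. It is positively homogeneous and at most $f_a$. The main point is that *it is subadditive on all of $\mathcal S$*.

Indeed, by (a), the infimum of $f_a$ over an open set can be computed on any dense subset. Given $\Phi,\Phi'\in\mathcal S$, Lemma 3.1 and Proposition 3.4 therefore provide $\Phi_n\in P_*^+$ and $\Phi_n'\in\mathcal S_{\rm sing}$ with
$$\Phi_n\to\Phi,\qquad\Phi_n'\to\Phi',\qquad f_a(\Phi_n)\to\underline f_a(\Phi),\qquad f_a(\Phi'_n)\to\underline f_a(\Phi').$$
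Now (d) gives $\underline f_a(\Phi+\Phi')\le\underline f_a(\Phi)+\underline f_a(\Phi')$.

Thus $\{\Psi\in\mathcal S:\underline f_a(\Psi)\le\varepsilon\Psi(1)\}$ is a closed convex cone for each $\varepsilon>0$. By (c) and Lemma 3.5, $\underline f_a(\Phi)=0$ whenever $\Phi$ is a normal state on $P$ with $\Phi(a)=0$.

On $\mathcal S_1$ define $d_a(\Phi)=f_{a-\Phi(a)}(\Phi)$. It is upper semicontinuous by (a) and (b). Let $\Phi$ be a normal state on $P$. The previous paragraph, applied to $a-\Phi(a)$, gives states $\Phi_n\to\Phi$ with $f_{a-\Phi(a)}(\Phi_n)\to0$. By (b), $d_a(\Phi_n)\to0$. Normal states are dense, so each set $\{d_a<1/n\}$ is open and dense in $\mathcal S_1$.

Let $a$ run through the real and imaginary parts of the elements $\lambda_gx_j$, where $(x_j)$ is strongly dense in the unit ball of $M$. For comeager many $\Phi$, all the numbers $d_a(\Phi)$ vanish. For such a $\Phi$ and $0\le\Psi\le\Phi$, we get $\Psi(a)=\Psi(1)\Phi(a)$ for all these $a$. The coefficients of $\Psi$ and $\Phi$ are normal, so $\Psi=\Psi(1)\Phi$. Hence $\Phi$ is pure. ∎

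## 4. Proof of Theorem A and Corollary B

**Existence.** Assume that $\operatorname{mod}\alpha$ is conservative. The states in $\mathcal S_1$ that are faithful on $M$ form a $G_\delta$ by (F3), and they are dense by convexity. By Proposition 3.6, pure states that are faithful on $M$ are dense in $\mathcal S_1$. Let $\Phi$ be one of them.

The separable $M$-module given by $\pi_\Phi$ contains $L^2(M)$. It also embeds in $L^2(M)^{\oplus\infty}$, which is isomorphic to $L^2(M)$ because $M$ is properly infinite. So we may identify it with $L^2(M)$.

Let $J$ be the modular conjugation and $U^\alpha_g$ the canonical implementation of $\alpha_g$. Since $\pi_\Phi(\lambda_g)(U^\alpha_g)^*$ commutes with $M$, we have
$$\pi_\Phi(\lambda_g)=Jv_gJ\,U^\alpha_g$$
with $v_g\in\mathcal U(M)$. As $U_g^\alpha$ commutes with $J$, the map $v$ is a cocycle and
$$\pi_\Phi(\lambda_g)\,JxJ\,\pi_\Phi(\lambda_g)^*=J\alpha_g^v(x)J\qquad(x\in M).$$
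Hence $JM^{\alpha^v}J=\pi_\Phi(A)'=\mathbb C$, and $v$ is ergodic.

**Genericity.** By Hahn–Banach, $v$ is ergodic if and only if the functionals $\rho\circ\alpha^v_g-\rho$, with $\rho\in M_*$ and $g\in\Gamma$, span a dense subspace of $\{\rho\in M_*:\rho(1)=0\}$. The distance from a fixed functional to this span is upper semicontinuous in $v$. So the ergodic cocycles form a $G_\delta$.

Let $\Gamma$ be amenable. The hypotheses pass to cocycle perturbations, so it suffices to approximate the trivial cocycle. Fix a faithful normal state $\varphi$ and put $\xi=\varphi^{1/2}\in L^2(M)$. By amenability $A$ is the full crossed product, so $\Phi(x\lambda_g)=\langle xU^\alpha_g\xi,\xi\rangle$ defines an element of $\mathcal S_1$.

Take pure states $\Phi_n\to\Phi$ with faithful restrictions $\varphi_n$ to $M$. Realize them on $L^2(M)$ as above, with cyclic vectors $\xi_n$ and ergodic cocycles $v^n$. We have $\xi_n=w_n\varphi_n^{1/2}$ for isometries $w_n\in M'$. Isometries in $M'$ are strong limits of unitaries. After changing the identifications by unitaries of $M'$, we may therefore assume that $\xi_n\to\xi$. Then
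$$\langle xJv_g^nJU^\alpha_g\xi,\xi\rangle\to\langle xU^\alpha_g\xi,\xi\rangle\qquad(x\in M).$$
So $Jv_g^nJU^\alpha_g\xi\to U^\alpha_g\xi$ weakly, and hence in norm. The vector $U^\alpha_g\xi$ is separating for $M'$, so $v_g^n\to1$ strongly.

**Necessity.** This part does not use that $P$ is a factor. Suppose that $z\in\mathcal Z$ is a nonzero projection whose return set $F=\{g:z\tilde\alpha_g(z)\neq0\}$ is finite. Perturbations have the same module, so it is enough to show that $M^\alpha\ne\mathbb C$.

Put $C_0=C^{\tilde\alpha}$ and $T(y)=\sum_g\tilde\alpha_g(y)$. We have $T(z)\le|F|$, so $T$ maps $Cz$ into $C_0$.

The projections $\theta_s(z)$ also have finite return sets, and their supremum is $1$. By maximality there are projections $z_i\in\mathcal Z$ with finite return sets whose $\Gamma$-saturations partition $1$. Put $k=\sum_iz_iT(z_i)^{-1}$, with inverses taken on supports. Then $k\in\mathcal Z_+$ and $T(k)=1$.

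The formula $\tau_0(x)=\tau(kx)$ defines a faithful normal trace on $C_0$. It is semifinite because $\tau_0(T(y))=\tau(y)$ for $y\in(Cz_i)_+$. If $k'\in\mathcal Z_+$ also satisfies $T(k')=1$, then for $x\in(C_0)_+$,
$$\tau(kx)=\sum_g\tau(k\,\tilde\alpha_g(k')x)=\sum_g\tau(\tilde\alpha_{g^{-1}}(k)\,k'x)=\tau(k'x).$$
Taking $k'=\theta_s(k)$ shows that $\tau_0\circ\theta_s=e^{-s}\tau_0$. By (F2), $C_0$ is the core of $C_0^\theta=M^\alpha$.

If $M^\alpha=\mathbb C$, then $C_0$ is abelian. Take $n\times n$ matrix units $e_{ij}\in M$ with $\sum e_{ii}=1$. In $M_n(C)$ we have $0\le[ze_{ij}]\le[T(ze_{ij})]$. The norm of a positive matrix over an abelian algebra is at most the norm of its trace. So $n\le\|T(z)\|\le|F|$ for every $n$, which is absurd. This proves Theorem A. ∎

**Proof of Corollary B.** (1) Here $\mathcal Z$ has a unique $\theta$-invariant normal state. It is faithful and, by uniqueness, invariant under the module. Poincaré recurrence gives conservativity.

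(2) The module acts on $L^\infty(\mathbb R)$ by the translations $\log m(g)$, up to a sign convention. This action is conservative exactly in the stated cases.

(3) It remains to show that an ergodic $\vartheta$ has infinite order in $\operatorname{Out}(M)$. Suppose $\vartheta^n=\operatorname{Ad}u$ with $n\geq1$. Then $\vartheta(u)=\gamma u$ for a scalar $\gamma$ with $\gamma^n=1$. So $u^n$ is fixed, hence scalar, and $\vartheta^{n^2}=\mathrm{id}$. But a finite group cannot act ergodically, by the necessity part above. ∎

## 5. Invariant states

From now on $M$ is of type $\mathrm{III}_1$ and $\Gamma$ is countably infinite and amenable.

### 5.1 The modular part of an outer action

Let $\alpha$ be outer and put $K=\ker\chi\subset\Lambda$. The core of $P$ is $C\rtimes_{\tilde\alpha}\Gamma$. For $k\in\Lambda$, the unitary $\zeta_k=c_k^*\lambda_k$ commutes with $C$ and satisfies
$$\lambda_g\zeta_k\lambda_g^*=\overline{\chi_k(g)}\,\zeta_k,\qquad\zeta_k\zeta_l\in\mathbb T\zeta_{kl}.$$
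For $k\in K$ it is central. Since $\mathbb T$ is divisible, we may rescale so that $\zeta|_K$ is a homomorphism.

For a faithful normal state $\psi$ on $M$ put
$$Z_k^\psi=\psi^{it(k)}\zeta_k\in M\lambda_k\cap P_\psi\qquad(k\in\Lambda).$$
This unitary implements $\sigma^\psi_{t(k)}$ on $M$. It depends strongly continuously on $\psi$, and $Z_k^{u\psi u^*}=uZ_k^\psi u^*$ for $u\in\mathcal U(M)$. On $K$, the map $k\mapsto Z_k^\psi$ is a homomorphism into the center of $P_\psi$.

Suppose that a perturbation $\beta=\operatorname{Ad}V|_M$ preserves $\psi$. Then $V_g\in P_\psi$, and
$$u_k:=V_k(Z_k^\psi)^*\in\mathcal U(M_\psi)\quad\text{satisfies}\quad\beta_g(u_k)=\chi_k(g)u_k .\tag{5.1}$$
So $\beta$ is not weakly mixing unless $\chi$ is trivial. This proves the "only if" part of Theorem C(3).

For an action that is not outer, we set $K=\{e\}$ and $Z_e^\psi=1$. The rest of this section applies in both cases.

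### 5.2 Towers

Fix an essentially free probability measure preserving action of $\Gamma/K$ on a standard space $(X,\mu)$. Null sets are ignored.

A *castle* is a countable family $(Y_i,S_i)$ of non-null sets $Y_i\subset X$ and finite sets $S_i\subset\Gamma$ such that the *levels* $sY_i$, $s\in S_i$, partition $X$. A level $sY_i$ is *$g$-interior* if $gs=s'k$ for some $s'\in S_i$ and $k\in K$. These $s'$ and $k$ are then unique.

**Lemma 5.1.** *There are castles $(Y_i,S_i)_{i\in I_n}$, $n\ge0$, starting with $(X,\{e\})$, with the following properties.*

1. *For $i\in I_n$ there are sets $L_i\subset I_{n+1}\times\Gamma$ with*
$$Y_i=\bigsqcup_{(j,c)\in L_i}cY_j,\qquad S_j=\bigsqcup_{(i,c):\,(j,c)\in L_i}S_ic .$$
2. *The levels generate the $\sigma$-algebra.*
3. *For each $g$, the union $X_{n,g}$ of the $g$-interior levels of the $n$-th castle increases to $X$.*
4. *If $\mu$ is nonatomic, then $\delta_n:=\sup_{i\in I_n}\mu(S_iY_i)\to0$.*

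*Proof.* By [OW], the orbit relation is an increasing union of finite equivalence relations $\mathcal R_n$, with $\mathcal R_0$ trivial. We arrange inductively that the sets $Y_i$, $i\in I_n$, partition a transversal of $\mathcal R_n$, and that $(sy)_{s\in S_i}$ lists the $\mathcal R_n$-class of $y\in Y_i$ without repetition.

Fix coset representatives for $K$ in $\Gamma$. For $y$ in a transversal of $\mathcal R_{n+1}$, consider the finite set of pairs $(i,c)$ such that $i\in I_n$, $c$ is a representative, $cy\in Y_i$ and $(cy,y)\in\mathcal R_{n+1}$. Partition the transversal into countably many sets $Y_j$ on which this finite set is constant. This defines $L_i$, and we define $S_j$ by the formula in (1).

Subdividing the $Y_j$ further gives (2) and (4). Property (3) holds because $X_{n,g}=\{x:(gx,x)\in\mathcal R_n\}$. ∎

A *model* is a triple $(V,\iota,\psi)$ such that:

- $\psi$ is a faithful normal state on $M$;
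- $V:\Gamma\to\mathcal U(P_\psi)$ is a homomorphism with $V_g\in M\lambda_g$ for all $g$, and $V_k=Z_k^\psi$ for $k\in K$;
- $\iota:L^\infty(X)\to M_\psi$ is a normal unital embedding with $\psi(\iota(1_Y))=\mu(Y)$ and $V_g\iota(1_Y)V_g^*=\iota(1_{gY})$.

**Proposition 5.2.** *Models exist. In particular, Theorem C(1) holds.*

*Proof.* Fix a faithful normal state $\varphi$. By (F3), we can also fix a complete compatible metric on the set of faithful normal states.

We construct isometries $W_{i,s}\in M\lambda_s$, for $i\in I_n$ and $s\in S_i$, whose ranges partition $1$ for each $n$. They define faithful normal states on $M$,
$$\psi_n=\sum_{i\in I_n}\sum_{s\in S_i}\mu(Y_i)\,W_{i,s}\varphi W_{i,s}^* .$$

At stage $0$ take the isometry $1$. Given stage $n$ and $i\in I_n$, choose isometries $w^i_{j,c}\in M\lambda_c$, $(j,c)\in L_i$, whose ranges partition $1$. By Connes–Størmer transitivity, we can multiply them on the left by a common unitary of $M$ so that
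$$\Big\|\mu(Y_i)\varphi-\sum_{(j,c)\in L_i}\mu(Y_j)\,w^i_{j,c}\,\varphi\,(w^{i}_{j,c})^*\Big\|\le\varepsilon_n\mu(Y_i),$$
where $\varepsilon_n>0$ is at our disposal. Put $W_{j,sc}=W_{i,s}w^i_{j,c}$. Then $\|\psi_{n+1}-\psi_n\|\le\varepsilon_n$. Choose $\varepsilon_n$ so small that these two states are within $2^{-n}$ in the complete metric. Then $\psi_n$ converges in norm to a faithful normal state $\psi$.

The matrix units $e^i_{s,s'}=W_{i,s}W_{i,s'}^*\in M\lambda_{ss'^{-1}}$, $i\in I_n$, commute with $\psi_n$ and satisfy
$$e^i_{s,s'}=\sum_{(j,c)\in L_i}e^j_{sc,s'c}.\tag{5.2}$$
So they commute with all later states $\psi_m$, and hence lie in $P_\psi$. Likewise $\psi(e^i_{s,s})=\mu(Y_i)$. Thus $\iota(1_{sY_i})=e^i_{s,s}$ extends to a measure preserving embedding of $L^\infty(X)$ in $M_\psi$.

Put
$$V_g^{(n)}=\sum e^i_{s',s}Z_k^\psi,$$
where the sum runs over the $g$-interior levels $sY_i$ of the $n$-th castle and $gs=s'k$. This is a partial isometry in $M\lambda_g\cap P_\psi$ with initial projection $\iota(1_{X_{n,g}})$. By (5.2) and the centrality of $K$, $V_g^{(n+1)}$ extends $V_g^{(n)}$. The strong limit $V_g$ is an isometry in the finite algebra $P_\psi$, hence a unitary. It is determined by
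$$V_ge^i_{s,s}=e^i_{s',s}Z_k^\psi\qquad\text{whenever }gs=s'k .$$

This formula gives $V_k=Z_k^\psi$ for $k\in K$. It gives $V_gV_h=V_{gh}$ on every level that is both $h$-interior and $gh$-interior, and hence everywhere. It also gives $V_g\iota(1_Y)V_g^*=\iota(1_{gY})$ for every $g$-interior level $Y$. Every level is a countable union of $g$-interior levels, so $\iota$ is equivariant. ∎

## 6. Proof of Theorem C(2) and (3)

Let $\alpha$ be outer. Fix a free ultrafilter $\omega$ on $\mathbb N$. We use Ocneanu ultrapowers and two facts from [AH]: one has $\sigma^{\psi^\omega}_t=(\sigma^\psi_t)^\omega$, and elements of the centralizer of $\psi^\omega$ are represented by sequences that asymptotically commute with $\psi$ in norm.

For an inclusion $M\subset N$ with expectation, let $\mathrm{BC}(M\subset N,\psi)=((M^\omega)_{\psi^\omega})'\cap N$. We quote the following results.

**(F4)** $\mathrm{BC}(M\subset M,\psi)=\mathbb C$ for every $\mathrm{III}_1$ factor $M$ [HM, Theorem C; Z].

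**(F5)** $((M^\omega)_{\psi^\omega})'\cap N^\omega\subset\mathrm{BC}(M\subset N,\psi)^\omega$ [AHHM, Proposition 3.3].

**(F6)** Given (F4), $\mathrm{BC}(M\subset P,\psi)\subset\{\psi^{it}:t\in\mathbb R\}''\vee(M'\cap(C\rtimes\Gamma))$ [Ma, Theorem E(5)].

**(F7)** Given (F4), let $N\subset M$ be a $\mathrm{III}_1$ subfactor with expectation whose core is irreducible in $C$. Then $M$ has an ergodic state that is invariant under the expectation [MV, Theorem 4.3 and Remark 4.4, using Ma].

**Lemma 6.1.** *Let $\psi$ be a faithful normal state and put $\mathcal N=(M^\omega)_{\psi^\omega}$.*

1. *If $g\notin\Lambda$, then $M'\cap C\lambda_g=\{0\}$.*
2. *Inside $P^\omega$, the space $\mathcal N'\cap M^\omega\lambda_g$ equals $\mathbb CZ_g^\psi$ if $g\in\Lambda$, and is zero otherwise. In particular, $\mathcal N$ is a finite factor.*

*Proof.* (1) Suppose that $y\lambda_g\neq0$ commutes with $M$, where $y\in C$. Since $M'\cap C=\mathbb C$, the element $y$ is a multiple of a unitary and is unique up to scalars. So it is an eigenvector of $\theta$, and hence $y\in M\psi^{it}$ for some $t$. This forces $g\in\Lambda$.

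(2) By (F4) and (F5), $\mathcal N'\cap M^\omega=\mathbb C$. For $g\in\Lambda$ the unitary $Z_g^\psi$ commutes with $\mathcal N$, which settles that case. By (1), Fourier expansion and (F6), $\mathrm{BC}(M\subset P,\psi)\subset M\rtimes\Lambda$. By (F5), $\mathcal N'\cap P^\omega$ is then orthogonal to $M^\omega\lambda_g$ for every $g\notin\Lambda$. ∎

### 6.1 The case where $\Gamma/K$ is infinite

Take for $X$ the Bernoulli shift $[0,1]^{\Gamma/K}$, which is essentially free and mixing. Topologize the set $\mathcal E$ of models by norm convergence of $\psi$, strong convergence of each $V_g$, and strong convergence of $\iota(1_Y)$ for $Y$ in a countable invariant generating algebra. The defining conditions are closed, so $\mathcal E$ is a nonempty Polish space.

For $m=(V,\iota,\psi)\in\mathcal E$ and $U\in\mathcal U(M)$, the triple $m^U=(U^*VU,\,U^*\iota(\cdot)U,\,U^*\psi U)$ is again a model.

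Fix a model $m$. Write $\beta=\operatorname{Ad}V|_M$, $D=\iota(L^\infty(X))$, $Z_k=Z_k^\psi$, $\xi=\psi^{1/2}\in L^2(M)$ and $\|x\|_2=\|x\xi\|$. Consider the representation $\pi_g(x\xi)=\beta_g(x)\xi$. Let $e_{\rm inv}$ be the projection onto its invariant vectors, and $e_{\rm ap}$ the projection onto the closed span of its finite-dimensional invariant subspaces.

Let $r$ be a finite rank projection commuting with $\pi$, and let $d\in D$. The number $\|r(\beta_g(d)-\psi(d))r\|$ does not depend on $g$. By mixing, it tends to $0$ as $g\to\infty$ in $\Gamma/K$. Therefore
$$e_{\rm ap}\,d\,e_{\rm ap}=\psi(d)\,e_{\rm ap}\qquad(d\in D).\tag{6.1}$$

The unitaries $u_k$ of (5.1) normalize $D$ and satisfy $u_ku_l\in\mathbb Tu_{kl}$. Let $B\subset M_\psi$ be the weakly closed span of the elements $du_k$, with $d\in D$ and $k\in\Lambda$. It is a $\beta$-invariant von Neumann algebra.

By (5.1) and (6.1), $e_{\rm ap}du_k\xi=\psi(d)u_k\xi$. Moreover $u_k=1$ for $k\in K$, while $e_{\rm inv}u_k\xi=0$ for $k\notin K$. Hence, for $b\in B$,
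$$e_{\rm inv}b\xi=\psi(b)\xi,\qquad\text{and}\qquad e_{\rm ap}b\xi=\psi(b)\xi\ \text{ if $\chi$ is trivial}.\tag{6.2}$$

**Lemma 6.2.** *Let $x\in M$, and let $b$ be its $\psi$-preserving expectation onto $B$. There are $U_n\in\mathcal U(M)$ with $m^{U_n}\to m$ and $\|e_{\rm ap}(U_nxU_n^*-b)\xi\|\to0$.*

*Proof.* Extend $\beta$ and $\|\cdot\|_2$ to $M^\omega$. Note that $K$ acts trivially on $\mathcal N$. For $i\in I_n$ put $f_i=\iota(1_{Y_i})$ and $p_i=\iota(1_{S_iY_i})$. Define
$$Q_n=\Big\{\sum_{i\in I_n}\sum_{s\in S_i}\beta_s(a_i):\ a_i\in f_i\mathcal Nf_i,\ \sup_i\|a_i\|<\infty\Big\}.$$
This is a von Neumann subalgebra of $\mathcal N$, and the $p_i$ are central in it.

*Step 1: $Q_n$ almost commutes with the model.* A unitary $U\in Q_n$ commutes with the levels of the $n$-th castle. It also satisfies $\beta_g(U\iota(1_{X_{n,g}}))=U\iota(1_{gX_{n,g}})$, so
$$\|\beta_g(U)-U\|_2\le2\mu(X\setminus X_{n,g})^{1/2}.$$
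Moreover $u_kUu_k^*=\beta_k(U)$ for $k\in\Lambda$. Since $\psi^\omega$ is a trace on $\mathcal N$, Lemma 5.1 gives, uniformly in $U\in\mathcal U(Q_n)$,
$$\|\beta_g(U)-U\|_2\to0\quad(g\in\Gamma),\qquad\|Uy-yU\|_2\to0\quad(y\in B).\tag{6.3}$$

*Step 2: $Q_n'\cap M^\omega\subset B$.* Let $y\in Q_n'\cap M^\omega$. It commutes with each $p_i$. For $s,s'\in S_i$ put $k=s^{-1}s'$ and
$$y'=f_iV_s^*yV_{s'}f_i\in M^\omega\lambda_k.$$
Then $y'$ commutes with $f_i\mathcal Nf_i$.

Choose finitely many partial isometries $w_l\in\mathcal N$ with $w_1=f_i$, $w_l^*w_l\le f_i$ and $\sum w_lw_l^*=1$. The element $\sum w_ly'w_l^*$ lies in $\mathcal N'\cap M^\omega\lambda_k$, and its product with $f_i$ is $y'$. By Lemma 6.1, either $y'=0$, or $k\in\Lambda$ and $y'\in\mathbb Cf_iZ_k$. In the second case
$$\beta_s(f_i)\,y\,\beta_{s'}(f_i)=V_sy'V_{s'}^*\in\mathbb C\,\beta_s(f_iu_k^*)\subset B .$$
Summing over $i,s,s'$ gives $y\in B$.

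*Step 3: a random unitary.* Put $x_0=x-b$. By Step 2 it is orthogonal to $Q_n'\cap M^\omega$. The usual minimal norm argument shows that $0$ lies in the $\|\cdot\|_2$-closed convex hull of its $\mathcal U(Q_n)$-conjugates. So there is a finitely valued random unitary $U'\in Q_n$ with $\|\mathbb E\,U'x_0U'^*\|_2^2\le\delta_n$.

Let $U'_i$, $i\in I_n$, be independent copies of $U'$. Let $z_i$ be uniform on $\mathbb T$, independent of each other and of the $U_i'$. Put
$$U=\sum_iz_iU_i'p_i\in\mathcal U(Q_n),\qquad\eta_{ij}=p_iUx_0U^*p_j\xi .$$
We regard these vectors as elements of the Hilbert space ultrapower of $L^2(M)$, on which $e_{\rm ap}$ acts.

The $\eta_{ij}$ are pairwise orthogonal with sum $Ux_0U^*\xi$, so $\sum\|\eta_{ij}\|^2=\|x_0\|_2^2$. We have $\mathbb E\eta_{ij}=0$ for $i\ne j$, and $\|\sum_i\mathbb E\eta_{ii}\|^2\le\delta_n$.

The random vectors $e_{\rm ap}\eta_{ij}$ are pairwise uncorrelated. For two diagonal pairs this follows from independence. In every other case it follows by integrating the phases $z_i$. Finally, (6.1) gives $\|e_{\rm ap}p_i\|^2=\psi(p_i)\le\delta_n$. Hence
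$$\mathbb E\|e_{\rm ap}Ux_0U^*\xi\|^2\le\delta_n+\sum_{i,j}\mathbb E\|e_{\rm ap}\eta_{ij}\|^2\le\delta_n(1+\|x_0\|_2^2).$$

*Step 4: return to $M$.* For each $n$, choose a value of $U\in\mathcal U(Q_n)$ that satisfies this bound. By (6.3), $\|UbU^*-b\|_2\to0$ as $n\to\infty$. Represent each $U$ by a sequence of unitaries of $M$. A diagonal choice gives $U_n\in\mathcal U(M)$ such that the quantities
$$\|U_n\psi-\psi U_n\|,\quad\|\beta_g(U_n)-U_n\|_2,\quad\|[U_n,\iota(1_Y)]\|_2,\quad\|e_{\rm ap}(U_nxU_n^*-b)\xi\|$$
all tend to $0$, for every $g$ and every $Y$ in our countable algebra. The first three limits say that $m^{U_n}\to m$. ∎

We can now apply Baire's theorem. For $x\in M$ and $m\in\mathcal E$, write $x^\circ=x-\psi(x)$ and $\gamma(g,h)=\psi(\beta_g(x^\circ)^*\beta_h(x^\circ))$. Put
$$r_x(m)=\inf_\kappa\sum_{g,h}\kappa(g)\kappa(h)\gamma(g,h),\qquad w_x(m)=\inf_\kappa\sum_{g,h}\kappa(g)\kappa(h)|\gamma(g,h)|^2,$$
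where $\kappa$ runs over the finitely supported probability measures on $\Gamma$. Both functions are upper semicontinuous on $\mathcal E$.

By the mean ergodic theorem, $r_x(m)=\|e_{\rm inv}x^\circ\xi\|^2$. Likewise, $w_x(m)$ is the squared norm of the projection of $x^\circ\xi\otimes\overline{x^\circ\xi}$ onto the $\pi\otimes\bar\pi$-invariant vectors. So $w_x(m)\le\|e_{\rm ap}x^\circ\xi\|^4$, and $w_x(m)=0$ only if $e_{\rm ap}x^\circ\xi=0$.

We have $r_x(m^U)=r_{UxU^*}(m)$ and $w_x(m^U)=w_{UxU^*}(m)$. By Lemma 6.2 and (6.2), $r_x(m^{U_n})\to0$. If $\chi$ is trivial, then also $w_x(m^{U_n})\to0$. Since $m$ was arbitrary, $\{r_x=0\}$ is a dense $G_\delta$ in $\mathcal E$. The same holds for $\{w_x=0\}$ when $\chi$ is trivial.

Intersect these sets over a countable strongly dense subset of the unit ball of $M$. We conclude that a generic model is ergodic, and is weakly mixing if $\chi$ is trivial.

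### 6.2 The case where $\Gamma/K$ is finite

Since $\Gamma$ is infinite, we can fix $k_0\in K$ with $T=t(k_0)\ne0$.

**Ergodicity.** Let $\varphi$ be an ergodic state and let $S$ be a transversal for $K$. Choose isometries $W_s\in M\lambda_s$, $s\in S$, whose ranges partition $1$. Put
$$\psi=\frac1{|S|}\sum_{s}W_s\varphi W_s^*,\qquad V_g=\sum_{gs=s'k}W_{s'}W_s^*Z_k^\psi,$$
with $s,s'\in S$ and $k\in K$. As in Proposition 5.2, $\beta=\operatorname{Ad}V|_M$ is a $\psi$-preserving perturbation with $\beta_{k_0}=\sigma_T^\psi$.

If $x\in M^\beta$, then each $W_s^*xW_{s'}\in M\lambda_{s^{-1}s'}$ is fixed by $\sigma_T^\varphi$. For two $\sigma_T^\varphi$-fixed elements $y,y'$ of the same space $M\lambda_g$, both $y^*y'$ and $yy^*$ are scalars by (F3). So these fixed spaces have dimension at most one, and $M^\beta$ is finite-dimensional.

Take a minimal projection $p\in M^\beta$ and an isometry $w\in M$ with $ww^*=p$. Then $g\mapsto w^*V_gw$ defines a perturbation that is conjugate to $\beta|_{pMp}$. It is ergodic and preserves the faithful state $\psi(w\,\cdot\,w^*)/\psi(p)$.

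**Weak mixing.** Assume that $\chi$ is trivial, so that $K=\Lambda$. Keep $\beta$ and $\psi$ as above, and let $n=|\Gamma/K|$. The transfer $g\mapsto g^n$ is a homomorphism into the central subgroup $K$. So $t(g):=t(g^n)/n$ extends $t$ to a homomorphism on $\Gamma$. Then
$$\gamma_g=\beta_g\circ\sigma^\psi_{-t(g)}$$
defines an action of the finite group $\Gamma/K$.

By Lemma 6.1(1), its extension $\tilde\gamma$ to $C$ is outer. Hence $C^{\tilde\gamma}$, which is the core of $M^\gamma$, is an irreducible subfactor of $C$. In particular $M^\gamma$ is a $\mathrm{III}_1$ factor. By (F7), $M$ has a $\gamma$-invariant ergodic state $\rho$.

The unitaries $[D\rho:D\psi]_{t(g)}$ lie in $M^\gamma$, so they form a $\beta$-cocycle. The perturbed action is $g\mapsto\gamma_g\circ\sigma^\rho_{t(g)}$. It preserves $\rho$, and it is weakly mixing because $k_0$ acts as $\sigma_T^\rho$. This completes the proof of Theorem C. ∎
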